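\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\x}{\times}
\newcommand{\R}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Honda's contact circle bundles]
{A short proof that Honda's contact circle bundles are not semi--fillable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lisca and Stipsicz that the
exceptional tight contact structures found by Honda on circle bundles
have no symplectic semi--fillings. It uses no gauge theory: after one
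explicit handle attachment, the obstruction lies in the fundamental
group.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All contact structures in this note are positive and coorientable. A
\emph{filling} of a closed, possibly disconnected contact
three--manifold $(Y,\xi)$ is a compact symplectic four--manifold
$(W,\om)$ with oriented boundary $Y$ such that $\om|_\xi$ vanishes
nowhere. Thus fillings are always meant in the weak sense. A connected
contact three--manifold is \emph{symplectically semi--fillable} if it
is a component of a contact manifold which has a filling. By work of
Gromov and Eliashberg~\cite{Gr, El1} this property implies tightness.
The first tight contact structures without it were found by Etnyre and
Honda~\cite{EH}.

Let $Y_{g,n}$ be the oriented circle bundle of Euler number $n$ over
the closed oriented surface $\Si_g$ of genus $g$. For $n\geq 2g>0$,
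Honda's classification~\cite{H2} contains two exceptional tight
contact structures $\xi_0$ and $\xi_1$ on $Y_{g,n}$, whose definition
is recalled in Section~\ref{s:model}. The following statement was
conjectured by Honda. Lisca and Stipsicz proved it first for
infinitely many pairs $(g,n)$ in~\cite{LS1}, and then in general.

\begin{thm}[\cite{LS2}]\label{t:main}
If $n\geq 2g>0$, then neither $(Y_{g,n},\xi_0)$ nor $(Y_{g,n},\xi_1)$
is symplectically semi--fillable.
\end{thm}

The argument of~\cite{LS2} computes the homotopy class of $\xi_i$ from
a contact surgery diagram. It then excludes that class using the
Seiberg--Witten equations on a semi--filling, a description of the
monopoles on $Y_{g,n}$, and a computation of $\eta$--invariants.

The proof below has three steps. In Section~\ref{s:model} we observe
that $\xi_i$ is rotationally symmetric on a neighborhood of a fiber,
and that there the contact planes turn past the fiber direction. In
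Section~\ref{s:handle} we use this to attach a symplectic two--handle
to any semi--filling, along the fiber and with the fiber framing. The
new boundary component is $\#^{2g}S^1\x S^2$, and the belt circle $C$
of the handle is not null--homotopic in it. But $C$ bounds a disc in
the new semi--filling. In Section~\ref{s:proof} we see that this
contradicts Eliashberg's 1990 theorem on fillings of connected sums.
Apart from that theorem and textbook contact topology, we quote only
the classification of tight solid tori, which is already needed to
define $\xi_0$ and $\xi_1$.

The techniques are borrowed, and the contribution of this note is
their combination. Symplectic two--handles along transverse knots are
due to Gay~\cite{Ga}; see also Wendl~\cite{We}. We construct the one
we need directly, from a collar deformation of Eliashberg~\cite{El2}
and a symplectic cut in the sense of Lerman~\cite{Le}. The closest
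earlier argument is that of Conway, Etnyre and Tosun~\cite{CET}, who
undo a positive contact surgery on $S^3$ with Gay's handle and then
invoke the classification of the fillings of $S^3$. Mark and
Tosun~\cite{MT} treat surgeries on arbitrary contact manifolds in the
same way. Lemma~\ref{l:model} is an instance of Conway's
correspondence between contact and transverse surgery~\cite{Co}. That
paper also discusses the non--fillability of transverse surgeries on
the binding of the genus $g$ open book with trivial monodromy, which
as a smooth knot is our $C$. We do not need to identify $\xi_i$ with
such a surgery. For related obstructions to filling $S^1$--invariant
contact structures, based on punctured holomorphic curves,
see~\cite{LVW, BGMZ}.

\section{A local model for $\xi_0$ and $\xi_1$}\label{s:model}

We recall the definition of $\xi_0$ and $\xi_1$ from~\cite{H2}
and~\cite{LS2}, Section~2. One starts with a horizontal contact
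structure $\ze$ on $Y_{g,2g-2}$ and a Legendrian fiber whose contact
framing is $-1$ relative to the fibration. Let $N$ be a standard
neighborhood of this fiber. Its complement is diffeomorphic to
$\Si^\circ\x S^1$, where $\Si^\circ$ is $\Si_g$ minus an open disc.
Let $(\mu,\la)$ be a positive basis of $H_1(\del N)$ consisting of the
meridian and the fiber class. The torus $\del N$ is convex, with two
dividing curves in the class $\mu-\la$.

Put $p=n-2g+1\geq 1$. Replacing $N$ by a solid torus $V$ with meridian
$m=\mu-(p+1)\la$ gives
\[
Y_{g,n}=(\Si^\circ\x S^1)\cup V,
\]
and $\xi_0$, $\xi_1$ are the extensions of $\ze|_{\Si^\circ\x S^1}$
which are tight on $V$. (They coincide if $p=1$.) The pair $(m,\la)$
is a positive basis of $H_1(\del V)$, in which the dividing curves
have class
\[
\mu-\la=m+p\la.
\]

For a cooriented tight contact structure on $V$ with this dividing
set, let $e=\chi(D_+)-\chi(D_-)$ be the relative Euler number. Here
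$D_\pm$ are the positive and negative regions of a convex meridian
disc $D$, oriented by $m$, whose Legendrian boundary meets the
dividing set minimally. The number $e$ is unchanged when $\del V$ is
moved through convex tori, and it changes sign when $m$ is reversed.

\begin{thm}[Giroux~\cite{Gi2}, Honda~\cite{H1}]\label{t:solid}
Fix a characteristic foliation on $\del V$ divided by two curves in
the class $m+p\la$, $p\geq 1$. A cooriented tight contact structure on
$V$ inducing this foliation has $e=\pm(p-1)$, and it is determined by
$e$ up to isotopy relative to the boundary. \qed
\end{thm}

In the conventions of~\cite{H1}, Theorem~2.3 and Section~4, this is
the case of boundary slope $-\frac{p}{p-1}$, or $-1$ if $p=1$.

Let $(r,\theta)$ be polar coordinates on $\R^2$, put $s=r^2$, and let
$\ph$ be the angle on $S^1$. On $\R^2\x S^1$ consider the contact form
\[
\al_0=(1-2s)\,d\ph+s\,d\theta=d\ph+r^2\,d(\theta-2\ph).
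\]
The second expression shows that $\ker\al_0$ is covered by the
standard contact structure on $\R^3$, so it is tight. Write $V_b$ for
the solid torus $\{s\leq b\}$ with this contact structure. The
$\ph$--circles are Legendrian at $s=\frac12$, and what matters is that
$\xi_i$ reaches beyond this value.

\begin{lem}\label{l:model}
For some $b\in(\frac12,1)$ there is a contact embedding of $V_b$ in
the interior of $(V,\xi_i)$ such that $V\setminus\Int V_b\cong
T^2\x[0,1]$ and the $\ph$--circles on $\del V_b$ are parallel to
$\pm\la$.
\end{lem}

\begin{proof}
Let $a=\frac{p}{2p-1}\in(\frac12,1]$ and fix $b\in(\frac12,a)$. At
$s=a$ we have $\al_0(\del_\theta+p\,\del_\ph)=0$, so $\del V_a$ is
linearly foliated by curves in the class $[\theta]+p[\ph]$. A small
perturbation makes this torus convex, with two dividing curves in the
same class. Let $V'$ be the solid torus it then bounds.

Choose orientation--preserving diffeomorphisms $F_\pm\co V\to V'$
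which send $(m,\la)$ to $\pm([\theta],[\ph])$ and match the dividing
sets. We may assume that they also match the positive regions, because
the two annuli bounded by the dividing curves can be exchanged by an
isotopy. By Giroux's flexibility theorem~\cite{Gi1}, we can isotope
the embeddings $F_\pm$ so that the tight contact structures
$\eta_\pm=\ker F_\pm^*\al_0$ induce the same characteristic foliation
on $\del V$ as $\xi_i$. During these isotopies the boundary moves
through convex tori in $\{s>b\}$.

The maps $F_+$ and $F_-$ orient the meridian disc of $V'$ in opposite
ways, so $e(\eta_-)=-e(\eta_+)$. By Theorem~\ref{t:solid}, $\xi_i|_V$
is isotopic relative to the boundary to $\eta_+$ or $\eta_-$. For
these two structures, $F_\pm^{-1}|_{V_b}$ is the required embedding.
\end{proof}

\section{Attaching a two--handle}\label{s:handle}

\begin{lem}[cf.~\cite{Ga, We}]\label{l:handle}
Let $(Y,\xi)$ be a boundary component of a filling $(W,\om)$, and
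suppose that it contains $V_b$ with $b\in(\frac12,1)$. Let $M$ be
obtained from $Y$ by replacing $V_b$ with a solid torus whose
meridians are the $\ph$--circles, and let $C\subset M$ be the core of
that solid torus. Then $M$, with some contact structure, is a boundary
component of a filling $X$ in which $C$ bounds a disc.
\end{lem}

\begin{proof}
\emph{The collar.} Choose a contact form $\al$ for $\xi$ which equals
$\al_0$ on $V_b$, and let $\om_Y$ be the pull--back of $\om$ to $Y$.
Replacing $\om$ by $-\om$ if necessary, we have $\al\wedge\om_Y>0$.
Since $H^2(V_b;\R)=0$, there is a one--form $\ga$ on $Y$ with
$d\ga=\om_Y$ on $V_b$. Fix a smooth function $\rho$ equal to $0$ on
$[0,\frac12]$ and to $1$ on $[1,\infty)$. For a large constant $T$,
define on $[0,\infty)\x Y$ the closed form
\[
\Om=\om_Y+d\bigl(t\al-\rho(t/T)\,\ga\bigr).
\]
Then
\[
\tfrac12\,\Om\wedge\Om=
dt\wedge\bigl(\al-T^{-1}\rho'\ga\bigr)\wedge
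\bigl(t\,d\al+\om_Y-\rho\,d\ga\bigr).
\]
For $t\leq T/2$ this is $dt\wedge\al\wedge(t\,d\al+\om_Y)>0$. For
$t\geq T/2$ it is $t\,dt\wedge(\al\wedge d\al+O(1/T))$, uniformly in
$t$. Similarly, $\al\wedge\Om=T(\al\wedge d\al+O(1/T))$ on
$\{T\}\x Y$. So for large $T$ the form $\Om$ is symplectic, and
$\al\wedge\Om>0$ on $\{T\}\x Y$. As $\Om$ restricts to $\om_Y$ on
$\{0\}\x Y$, the neighborhood theorem for hypersurfaces lets us glue
this collar symplectically to $W$.

On $[T,\infty)\x V_b$ put $x=t(1-2s)$ and $y=ts$, so that $t=x+2y$.
There
\begin{equation}\label{e:toric}
t\al=x\,d\ph+y\,d\theta,\qquad
\Om=d(t\al)=dx\wedge d\ph+dy\wedge d\theta .
\end{equation}

\emph{The cut.} Fix $c\in(\frac12,b)$, and let $K=\{s=0\}$ be the core
of $V_b$. Choose a smooth function $h\co Y\setminus K\to[T,\infty)$
with $h=T/s$ on $V_c\setminus K$ and $h=T$ outside $V_b$. Set
$h=\infty$ on $K$, and let
\[
W'=W\cup\{(t,q)\in[0,\infty)\x Y : t\leq h(q)\}.
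\]
Over $V_c$ the inequality $t\leq h$ reads $y\leq T$. Hence $W'$ is the
union of a compact set and the end
\[
\{x>T,\ y\leq T\}=\bigl((T,\infty)\x S^1\bigr)\x \Delta .
\]
Here the cylinder has coordinates $(x,\ph)$, and $\Delta$ is the
closed disc with coordinate $\sqrt y\,e^{i\theta}$, $y\leq T$.
By~\eqref{e:toric} this end is a symplectic product.

Discard the part $x>2T$ of the cylinder and collapse the circle $x=2T$
to a point. The cylinder becomes an open disc with coordinate
$z=\sqrt{2T-x}\,e^{-i\ph}$, on which
$dx\wedge d\ph=d|z|^2\wedge d\arg z$ is a smooth area form. This turns
$W'$ into a compact symplectic manifold $(X,\Om)$.

The boundary of $X$ consists of $\del W\setminus Y$ and one new
component. The latter is the union of the graph of $h$ over
$Y\setminus\Int V_c$ and the solid torus
\[
U=\{y=T,\ x_0\leq x\leq 2T\},\qquad x_0=T\bigl(\tfrac1c-2\bigr),
\]
in which the $\ph$--circles are collapsed at $x=2T$. Thus the new
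component is $M$, and $C=\{z=0\}\x\del\Delta$ bounds the disc
$\{z=0\}\x\Delta$.

\emph{The contact structure.} It remains to find a one--form $\be$ on
$M$ with $\be\wedge d\be>0$ and $\be\wedge\Om>0$. On the graph take
$\be=h\al$, a positive contact form. Over $V_b\setminus\Int V_c$ the
form $\Om$ restricts to $d\be$ by~\eqref{e:toric}, and elsewhere
$h=T$. In both cases $\be\wedge\Om>0$.

Near $\del U$ in $U$ we have $h\al=x\,d\ph+T\,d\theta$. Because
$c>\frac12$, we have $x_0<0$. Therefore there is a smooth function $u$
on $[x_0,2T]$ with
\[
u'>0,\qquad u(x)=x \text{ near } x_0,\qquad
u(x)=x-2T \text{ near } 2T.
\]
Extend $\be$ over $U$ as $u(x)\,d\ph+T\,d\theta$. This is smooth along
$C$, since $(x-2T)\,d\ph=|z|^2\,d\arg z$. On $U$,
\[
\be\wedge d\be=Tu'\,d\theta\wedge dx\wedge d\ph,\qquad
\be\wedge\Om=T\,d\theta\wedge dx\wedge d\ph .
\]
Both forms vanish nowhere on $U$. They are positive along $\del U$,
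hence everywhere.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

We use the following classical consequence of the method of filling by
holomorphic discs. For this formulation see~\cite{GNW}, \S1.1, and for
the Stein case see also~\cite{CE}, Chapter~16.

\begin{thm}[Eliashberg~\cite{El1}]\label{t:sum}
Let $Z$ be a closed, possibly disconnected contact three--manifold,
and let $Z'$ be obtained from $Z$ by a contact connected sum along two
balls, which may lie in the same component. Then, up to
diffeomorphism, every filling of $Z'$ is obtained from a filling of
$Z$ by attaching a one--handle along these balls. \qed
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $(Y_{g,n},\xi_i)$ is semi--fillable.
Lemmas~\ref{l:model} and~\ref{l:handle} give a filling $X$, a
component $M$ of $\del X$, and a knot $C\subset M$ which bounds a disc
in $X$. The manifold $M$ is the Dehn filling of $\Si^\circ\x S^1$
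along the fiber class $\la$, and $C$ is the core of this Dehn filling.
That is,
\[
M=\del(\Si^\circ\x D^2)\cong\#^{2g}S^1\x S^2,\qquad
C=\del\Si^\circ\x\{0\}.
\]
The projection $M\to\Si^\circ$ sends $C$ to
$[a_1,b_1]\cdots[a_g,b_g]$, where the $a_j$ and $b_j$ are free
generators of $\pi_1(\Si^\circ)$. Since $g>0$, the knot $C$ is not
null--homotopic in $M$.

On the other hand, the contact structure on $M$ is semi--fillable,
hence tight. It is therefore the standard one, obtained from the tight
$S^3$ by $2g$ self--connected sums (\cite{Ge}, Theorem~4.10.1 and
\S4.12). Applying Theorem~\ref{t:sum} $2g$ times, we see that $X$ is
obtained from a four--manifold $X_0$ by attaching $2g$ one--handles to
a boundary component $S^3$, which thereby becomes $M$. Collapse $X_0$
to a point and each handle onto its core. This maps $X$ to a wedge of
$2g$ circles, and the restriction to $M$ is an isomorphism on
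fundamental groups. So $\pi_1(M)\to\pi_1(X)$ is injective, and $C$
cannot bound a disc in $X$. This contradiction proves the theorem.
\end{proof}

\noindent
{\bf Remarks.}
(1) The hypothesis $n\geq 2g$ enters through the inequality
$\frac{p}{2p-1}>\frac12$ in Lemma~\ref{l:model}. The hypothesis $g>0$
is used only to know that $C$ is essential in $M$.

(2) Nothing about $\xi_i$ outside $V$ was used, not even that $\ze$ is
horizontal. The proof shows that a contact structure on an oriented
circle bundle over $\Si_g$, $g>0$, is not semi--fillable as soon as a
knot isotopic to a fiber has a neighborhood $V_b$, $b>\frac12$, whose
$\ph$--circles give the fiber framing.

(3) The injectivity of $\pi_1(M)\to\pi_1(X)$ also follows from the
Stein case of Theorem~\ref{t:sum}. One caps off the other boundary
components of $X$ by~\cite{El2}. Since the contact structure on $M$ is
planar, the result deforms to a blow--up of a Stein filling
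by~\cite{NW}, Theorem~2.

\end{document}
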